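\documentclass[12pt]{amsart}
\usepackage[top=25mm,bottom=20mm,left=20mm,right=20mm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{An Inverse Spectral Theorem for L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a symmetric L\'evy process in $\R$ with completely monotone jumps, other than a compound Poisson process, is determined within this class by the Dirichlet spectrum of a single interval.
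More generally, in every dimension, an unbounded complete Bernstein function $\phi$ with $\phi(0)=0$ is determined by the Dirichlet eigenvalues of $\phi(-\Delta)$ in one ball for two consecutive angular momenta.
No scaling or smallness condition is imposed.
We also express the derivative of the spectral heat content of a ball with respect to the radius in terms of eigenvalues, and deduce that this derivative determines the process.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mathbf X=(X_t)_{t\ge0}$ be an isotropic L\'evy process in $\R^d$, and let $\tau_\Omega$ be its first exit time from a bounded open set $\Omega$. Two basic objects attached to the process killed at $\tau_\Omega$ are the spectral heat content
$$
Q_\Omega(t)=\int_\Omega\PP_x(\tau_\Omega>t)\,\ud x
$$
and the Dirichlet spectrum, that is, the spectrum of minus its generator. If $\Omega$ is a ball centered at the origin, the eigenfunctions can be taken of the form $f(|x|)P(x)$, where $P$ is a homogeneous harmonic polynomial. The degree $\ell$ of $P$ is called the angular momentum, and $\Sigma_\ell$ will denote the corresponding set of eigenvalues. For $d=1$ the set $\Sigma_0\cup\Sigma_1$ is the whole spectrum.

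Much is known about how these objects depend on the process. Grzywny, Park and Song \cite{GPS}, extending \cite{AV}, found the leading term of $|\Omega|-Q_\Omega(t)$ as $t\to0$ for large classes of L\'evy processes; see \cite{LP,PS} for later work. Asymptotic formulas for heat traces and eigenvalues were obtained in \cite{BK,KKM,Kw}, and eigenvalue bounds in \cite{CS,KW}. Such results reveal the growth of the characteristic exponent at infinity, but they do not identify the process. For instance, \cite[Section 5]{GPS} shows that a leading term of order larger than $t$ is blind to every finite perturbation of the L\'evy measure.

Less is known about the inverse problem. Its model is the theorem of Borg \cite{Borg} that two spectra determine a Sturm--Liouville potential. The kernel of a Volterra convolution perturbation of $-\ud^2/\ud x^2$ is determined by one spectrum, see \cite{But} and the references there. That theory rests on an initial value problem, which is not available when jumps go in both directions. The inverse results for nonlocal operators in \cite{Ch,DT} use more data than the eigenvalues of one operator. In the discrete setting, Landau \cite{Lan} proved the existence of a real symmetric Toeplitz matrix with any prescribed real spectrum.

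Our aim is to show that the spectrum determines the process. We consider the class $\cC$ of \emph{unbounded} functions
\begin{equation}\label{eq:class}
\psi(\xi)=c\xi^2+\int_{(0,\infty)}\frac{\xi^2}{\xi^2+r^2}\,\mu(\ud r),\qquad \xi\ge0,
\end{equation}
where $c\geq0$ and $\mu$ is a positive measure with $\int(1+r^2)^{-1}\mu(\ud r)<\infty$. Equivalently, $\psi(\xi)=\phi(\xi^2)$ for an unbounded complete Bernstein function $\phi$ with $\phi(0)=0$, see \cite{SSV}. We say that $\mathbf X$ has exponent $\psi$ if $\EE e^{iy\cdot X_t}=e^{-t\psi(|y|)}$. For $d=1$ these are exactly the symmetric L\'evy processes with completely monotone L\'evy density that are not compound Poisson. We prove that
\begin{center}
\emph{for a single ball and a single $\ell$, the set $\Sigma_\ell\cup\Sigma_{\ell+1}$ determines $\psi\in\cC$.}
\end{center}
In particular, in $\R$ the Dirichlet spectrum of one interval determines the process. We know of no earlier uniqueness theorem of this kind for the class $\cC$.

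The paper proceeds as follows. Section \ref{sec:prelim} sets up notation and shows that eigenfunctions are concentrated in frequency. In Section \ref{sec:shc} we prove an exact formula for the derivative of the spectral heat content of a ball (Theorem \ref{thm:shc}). The same theorem shows that the eigenvalues $\lambda_j$ determine the matrix of the integration operator in the eigenbasis, up to one unknown positive factor $v_j$ for each $j$. Section \ref{sec:pert} compares two processes with the same eigenvalues. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:unique}. The idea is to attach to each process a family of determinantal measures on sets of indices, parametrized by the variable $r$ in \eqref{eq:class}. For two processes with the same eigenvalues, these measures are exponential tilts of one another with parameters $\theta_j=\log(v_j^1/v_j^0)$. Their two relative entropies, integrated against the respective measures $\mu$, are formally equal to $-\sum\theta_j\lambda_j$ and $\sum\theta_j\lambda_j$, so both must vanish. Theorem \ref{thm:pert} makes this cancellation rigorous. Section \ref{sec:examples} contains examples.

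\section{Preliminaries}\label{sec:prelim}
We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. In this section $C$ depends only on $d$. Fix $\psi\in\cC$ and put
$$
\omega(\xi)=\xi\psi'(\xi)=2\xi^2\Big(c+\int\frac{r^2\mu(\ud r)}{(\xi^2+r^2)^2}\Big),\qquad
\rho(\xi,\kappa)=\frac{|\xi^2-\kappa^2|}{\xi^2+\kappa^2}.
$$
The functions $\psi(\xi)/\xi^2$ and $\omega(\xi)/\xi^2$ are nonincreasing, while $\psi(\xi)$ and $\xi^2\omega(\xi)$ are increasing. So each of $\psi$, $\psi'$, $\omega$ takes comparable values at comparable arguments, a fact we use without comment. Differentiating under the integral sign in \eqref{eq:class} gives
\begin{equation}\label{eq:der}
\omega\le2\psi,\qquad \xi^n|\psi^{(n)}(\xi)|\le C_n\,\omega(\xi),\quad n\ge1 .
\end{equation}
Also $\psi(\xi)-\psi(\kappa)=(\xi^2-\kappa^2)\big(c+\int\frac{r^2\mu(\ud r)}{(\xi^2+r^2)(\kappa^2+r^2)}\big)$ and $\frac{\kappa^2+r^2}{\xi^2+r^2}\ge\frac{\kappa^2}{\xi^2+\kappa^2}$. By symmetry in $\xi$ and $\kappa$,
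\begin{equation}\label{eq:rho}
|\psi(\xi)-\psi(\kappa)|\ge\tfrac12\rho(\xi,\kappa)\max\{\omega(\xi),\omega(\kappa)\}.
\end{equation}

Let $B$ be the unit ball and $\one$ its indicator. Let $\cH_0$ consist of the real square integrable functions $f(|x|)$ on $\R^d$, and $\cH_1$ of the real square integrable vector fields $f(|x|)x/|x|$. We identify both with their profiles $f$ and use the inner product $\int_0^\infty f(s)g(s)s^{d-1}\ud s$, so that $\sprod\one\one=1/d$. A subscript $B$ or $B^c$ restricts the integration. Put $\cH=\cH_0\oplus\cH_1$, and let $\cH^B$, $\cH_i^B$ be the subspaces of elements vanishing outside $B$. For $d=1$, $\cH_0$ and $\cH_1$ are just the even and the odd functions.

The operator $\cD$, equal to the gradient on $\cH_0$ and to the divergence on $\cH_1$, is skew-adjoint on $\cH$, and $\cD^2=\Delta$. For $u\in\cH_i$ and $v\in\cH_{1-i}$ of class $H^1(B)$, Green's formula reads
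\begin{equation}\label{eq:green}
\sprod{\cD u}{v}_B+\sprod u{\cD v}_B=u(1)v(1).
\end{equation}
On $B^c$ it holds with the opposite sign. For a function $g$ of $\xi\ge0$ we write
$$
\av g_{u,v}=\sprod{g(\sqrt{-\Delta})u}{v},\qquad \av g_u=\av g_{u,u},
$$
in the sense of quadratic forms. Let $A$ be the self-adjoint operator on $\cH^B$ given by the form $\av\psi_{u,v}$ with domain $\{u\in\cH^B:\av\psi_u<\infty\}$. By dilation and mollification, the smooth elements with compact support in $B$ are a form core. Thus $-A$ is the generator of the process killed on leaving $B$, acting componentwise, and the eigenvalues of $A$ in $\cH_i^B$ form the set $\Sigma_i$.

We need some standard facts on Bessel functions \cite{Wat}. Let $\eta=d/2-1$, and for $r>0$ put
$$
\zeta(r)=\frac{K_{\eta+1}(r)}{K_\eta(r)},\qquad \Lambda_0(r)=r\zeta(r),\qquad\Lambda_1(r)=\frac r{\zeta(r)},\qquad
\chi^i_r(s)=s^{-\eta}\frac{K_{\eta+i}(rs)}{K_{\eta+i}(r)}.
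$$
Then $\chi_r^i>0$ is the profile of the decaying solution of $\Delta\chi=r^2\chi$ on $B^c$ of type $\cH_i$, and $\cD\chi^i_r=-\Lambda_i(r)\chi_r^{1-i}$. We drop the index $i$ when it is fixed. By Green's formula, $r^2\sprod{\chi_r}{\chi_y}_{B^c}=\Lambda(r)-\sprod{\cD\chi_r}{\cD\chi_y}_{B^c}\le\Lambda(r)$. Together with the asymptotics of $K_{\eta+i}$ at infinity, this gives
\begin{equation}\label{eq:chi}
\sprod{\chi_r}{\chi_y}_{B^c}\le\frac{\Lambda(r)+\Lambda(y)}{r^2+y^2}\quad(r,y>0),\qquad
\Lambda(y)\approx y,\quad\|\chi_y\|^2_{B^c}\approx\frac1y\quad(y\ge1).
\end{equation}
Let $z_0=0$, and let $z_1<z_2<\cdots$ be the positive zeros of $J_\eta J_{\eta+1}$. Then $z_1>1$ and $z_{j+1}-z_j\to\pi/2$. The eigenvalues of $-\Delta$ in $\cH_i^B$ are $z_j^2$ for the Neumann condition $\cD u(1)=0$, and $z_{j+1}^2$ for the Dirichlet condition $u(1)=0$, where $j\equiv i\pmod2$. We denote these two operators by $L_N$ and $L_D$. For $j\ge1$ their normalized eigenfunctions satisfy, respectively,
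\begin{equation}\label{eq:norm}
|u(1)|=\sqrt2\qquad\text{and}\qquad|\cD u(1)|=\sqrt2\,z_{j+1}.
\end{equation}

Let $G_r=(r^2-\Delta)^{-1}$ on $\cH$. If $u\in\cH_i^B$, then $v=G_ru$ is a multiple of $\chi_r$ on $B^c$, so $\cD v(1)=-\Lambda(r)v(1)$. Hence the compression of $G_r$ to $\cH_i^B$ is a resolvent of the Robin operator with form $\|\cD v\|_B^2+\Lambda(r)v(1)^2$, and
\begin{equation}\label{eq:robin}
(L_D+r^2)^{-1}\le \one G_r\one\le(L_N+r^2)^{-1}\quad\text{on }\cH^B.
\end{equation}

The first lemma is a version of the bracketing of Kwa\'snicki and Wszo\l a \cite{KW}; the upper bound is due to Chen and Song \cite{CS}. We include the proof because we need a strict inequality for every $\psi\in\cC$.

\begin{lemma}\label{lem:bracket}
The space $\cH^B$ has an orthonormal basis $e_0,e_1,\dots$ such that $Ae_j=\lambda_je_j$, $e_j\in\cH_0$ for even $j$, $e_j\in\cH_1$ for odd $j$, and
$$
\psi(z_j)<\lambda_j\le\psi(z_{j+1}).
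$$
\end{lemma}
\begin{proof}
By \eqref{eq:class} and \eqref{eq:robin}, $\psi(\sqrt{L_N})\le A\le\psi(\sqrt{L_D})$. So $A$ has compact resolvent, and the min--max principle in each $\cH_i^B$ gives the weak inequalities.

Suppose that $\lambda_j=\psi(z_j)$ for $j=2n+i$. In the span of the first $n+1$ eigenfunctions of $A$ in $\cH_i^B$, choose a unit vector $u$ orthogonal to the first $n$ eigenfunctions of $L_N$. Then $\psi(z_j)\le\sprod{\psi(\sqrt{L_N})u}u\le\av\psi_u\le\lambda_j$, with equality throughout. Hence $L_Nu=z_j^2u$ and $u(1)\ne0$. If $c>0$, this contradicts $u\in H^1_0(B)$. If $c=0$, then $\sprod{G_ru}u=\sprod{(L_N+r^2)^{-1}u}u$ for some $r>0$. By \eqref{eq:robin}, $G_ru=u/(z_j^2+r^2)$ in $B$, which violates the Robin condition.
\end{proof}

Thus $\lambda_0<\lambda_1<\cdots$ enumerates $\Sigma_0\cup\Sigma_1$. We abbreviate $\av g_{jk}=\av g_{e_j,e_k}$ and $\av g_j=\av g_{e_j}$, and set
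$$
\kappa_j=\psi^{-1}(\lambda_j),\qquad a_j=\sprod\one{e_j},\qquad v_j=\av\omega_j>0,\qquad
w_j(\xi)=|\psi(\xi)-\lambda_j|\,\rho(\xi,\kappa_j).
$$

We call $\psi$ \emph{tame} if $c>0$ and $\mu$ is finite. In this case $A+c\Delta$ is bounded, the domain of $A$ is $\cH^B\cap H^2(B)\cap H^1_0(B)$, and the functional
$$
Tu=-\sqrt c\,\cD u(1)
$$
is continuous in the graph norm of $A$. Every $\psi\in\cC$ is the decreasing limit of the tame exponents
$$
\psi^{[n]}(\xi)=\Big(c+\frac1n+\int_{(n,\infty)}\frac{\mu(\ud r)}{r^2}\Big)\xi^2+\int_{(0,n]}\frac{\xi^2}{\xi^2+r^2}\,\mu(\ud r),
$$
and $\omega^{[n]}\to\omega$ locally uniformly on $(0,\infty)$. The superscript $[n]$ marks objects belonging to $\psi^{[n]}$.

\begin{lemma}\label{lem:approx}
We have $\lambda_j^{[n]}\downarrow\lambda_j$ and, up to signs, $e_j^{[n]}\to e_j$. If $u_n\to u$ in $\cH^B$ and $\av{\psi^{[n]}}_{u_n}\to\av\psi_u<\infty$, then $\av{\omega^{[n]}}_{u_n}\to\av\omega_u$. In particular, $v_j^{[n]}\to v_j$.
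\end{lemma}
\begin{proof}
The forms decrease, and they converge on the core, so the min--max principle gives the first claim. The vectors $e_j^{[n]}$ are bounded in the form norm of $A$, hence relatively compact. Testing against the core shows that every limit point is a unit eigenvector for the simple eigenvalue $\lambda_j$. Finally, the Fourier transforms $\widehat u_n$ converge pointwise, and $0\le\omega^{[n]}|\widehat u_n|^2\le2\psi^{[n]}|\widehat u_n|^2$. The generalized dominated convergence theorem gives the rest.
\end{proof}

\begin{lemma}\label{lem:conc}
\textup{(a)} If $\psi$ is tame and $j$ is even, then $a_j\,Te_j\ge0$.

\textup{(b)} For every $\psi\in\cC$ and $j\ge1$ we have $\av{w_j}_j\lesssim\psi'(\kappa_j)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:approx} and Fatou's lemma we may assume that $\psi$ is tame. We drop the index $j$ and put $\beta=\sqrt c\,Te$ and $h(r)=(G_re)(1)$. Then $G_re=h(r)\chi_r$ on $B^c$. Since $Ae=\lambda e$, formula \eqref{eq:green} shows that
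$$
\av{\psi-\lambda}_{e,G_ye}=-h(y)S(y),\qquad\text{where}\quad S(y)=\beta+\int r^2h(r)\sprod{\chi_r}{\chi_y}_{B^c}\,\mu(\ud r).
$$
As $\av{\psi-\lambda}_e=0$, it follows that
\begin{equation}\label{eq:W}
W(y):=\Big\langle(\psi-\lambda)\frac{\xi^2-\kappa^2}{\xi^2+y^2}\Big\rangle_e=(\kappa^2+y^2)h(y)S(y).
\end{equation}
The left side is positive because $\psi$ is strictly increasing. So the continuous function $h$ has no zeros, and we may assume $h>0$ by changing the sign of $e$. Then $S>0$. Since $\|r^2G_re\|\le1$ and $\|\chi_y\|_{B^c}\to0$, we obtain $\beta=\lim_{y\to\infty}S(y)\ge0$.

Let $u$ be of the same type as $e$ and satisfy $-\Delta u=z^2u$ in $B$, where $z^2\in\R$. Applying \eqref{eq:green} twice gives
\begin{equation}\label{eq:test}
\sprod eu=(z^2+r^2)\sprod{G_re}u_B+h(r)\big(\Lambda(r)u(1)+\cD u(1)\big).
\end{equation}
For even $j$ take $z^2=-r^2$ and $u(0)=1$. Then $u$ is positive and increasing, so $\sprod eu>0$. Letting $r\to0$ proves (a).

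For real $z$, equation \eqref{eq:test} and $\sprod{Ae}u=\lambda\sprod eu$ yield
$$
(\lambda-\psi(z))\sprod eu=\beta u(1)+\int r^2h(r)\frac{\Lambda(r)u(1)+\cD u(1)}{z^2+r^2}\,\mu(\ud r).
$$
We apply this to the two eigenfunctions in \eqref{eq:norm}, for which $z=z_j$ and $z=z_{j+1}$. In both cases $z\approx\kappa$ and the left side is $O(\psi'(\kappa))$. By \eqref{eq:chi},
$$
S(\kappa)\lesssim\beta+\int r^2h(r)\frac{\Lambda(r)+\kappa}{\kappa^2+r^2}\,\mu(\ud r)\lesssim\psi'(\kappa).
$$
On the other hand, \eqref{eq:rho} and \eqref{eq:chi} give
$$
W(\kappa)\ge\tfrac12\omega(\kappa)\|e-2\kappa^2G_\kappa e\|^2\ge2\omega(\kappa)\kappa^4h(\kappa)^2\|\chi_\kappa\|^2_{B^c}\gtrsim\psi'(\kappa)\kappa^4h(\kappa)^2 .
$$
Now \eqref{eq:W} implies $W(\kappa)^2\lesssim\kappa^4h(\kappa)^2\psi'(\kappa)^2\lesssim W(\kappa)\psi'(\kappa)$. This is (b), because $W(\kappa)=\av{w_j}_j$.
\end{proof}

\section{Spectral heat content of balls}\label{sec:shc}
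Throughout this section $\psi\in\cC$ is fixed, $B_R$ is the ball of radius $R$, and $|\partial B|=d|B|$. Let
$$
\Pi(z)=\prod_{n=0}^\infty\frac{1-z/\lambda_{2n+1}}{1-z/\lambda_{2n}}.
$$
The logarithm of the $n$th factor is $\int_{\lambda_{2n}}^{\lambda_{2n+1}}\frac{z\,\ud u}{u(u-z)}$. Therefore
\begin{equation}\label{eq:tail}
\sum_{n\ge N}\Big|\log\frac{1-z/\lambda_{2n+1}}{1-z/\lambda_{2n}}\Big|\le\frac{2|z|}{\lambda_{2N}}\qquad\text{if }\lambda_{2N}\ge2|z|,
\end{equation}
and $\Pi$ is meromorphic with simple zeros and poles. Define the integration operator $V:\cH_1^B\to\cH_0^B$ by
$$
VF(s)=-\int_s^1F(x)\,\ud x,\qquad 0<s<1.
$$
It is a Hilbert--Schmidt operator with dense range, and $\cD VF=F$. This section is devoted to the following result.

\begin{theorem}\label{thm:shc}
There is a unique positive multiple $m$ of $\Pi$ with $\lim_{q\to\infty}q\,m(-q)^2=1$. It has the following properties.

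\textup{(a)} For every $q>0$,
$$
\frac{\partial}{\partial R}\Big|_{R=1}\int_0^\infty e^{-qt}Q_{B_R}(t)\,\ud t=|\partial B|\,m(-q)^2 .
$$

\textup{(b)} Put $m_j=-\operatorname{Res}_{z=\lambda_j}m(z)$. The signs of the eigenfunctions can be chosen so that, for all even $j$ and odd $k$,
\begin{equation}\label{eq:matrix}
a_j=\frac{m_j}{\sqrt{v_j}},\qquad
\sprod{e_j}{Ve_k}=\frac1{\sqrt{v_jv_k}}\cdot\frac{m_j}{m'(\lambda_k)(\lambda_j-\lambda_k)} .
\end{equation}
\end{theorem}

Note that $m$ depends only on the sequence $(\lambda_j)$, and that none of the numbers in \eqref{eq:matrix} is zero. The square in (a) parallels Krein's solution of convolution equations on an interval \cite{Kr}. Commuting a convolution operator with integration is the basic device of Sakhnovich \cite{Sak}. We first record two identities of Rellich--Pohozaev type; see \cite{RS} for such identities for the fractional Laplacian.

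\begin{lemma}\label{lem:rellich}
Let $\psi$ be tame, and let $u\in\cH_i$ and $v\in\cH_{1-i}$ belong to the domain of $A$. Then
\begin{align}
\sprod{Au}{\cD v}+\sprod{\cD u}{Av}&=-Tu\,Tv,\label{eq:transl}\\
\sprod{Au}{2x\cdot\nabla u+du}&=\av\omega_u-(Tu)^2.\label{eq:dil}
\end{align}
\end{lemma}
\begin{proof}
Write $\psi=c\xi^2+\psi_b$, where $\psi_b$ and $\xi\psi_b'$ are bounded, and treat the two terms separately. For $c\xi^2$, \eqref{eq:transl} is \eqref{eq:green} applied to $\cD u$ and $\cD v$, and \eqref{eq:dil} is Rellich's identity
$$
-\int_B\Delta u\,(2x\cdot\nabla u+du)=2\int_B|\nabla u|^2-\int_{\partial B}|\partial_nu|^2 .
$$
The term $\psi_b$ contributes nothing to \eqref{eq:transl}, because $u,v\in H^1(\R^d)$ and the multiplier commutes with the skew-adjoint operator $\cD$. Its contribution to the left side of \eqref{eq:dil} is the derivative at $R=1$ of $\av{\psi_b}_{R^{d/2}u(R\,\cdot)}=\av{\psi_b(R\,\cdot)}_u$, which is $\av{\xi\psi_b'}_u$.
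\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shc}]
Let $g_z=(A-z)^{-1}\one$, the inverse being taken in $\cH_0^B$.

\emph{Step 1: tame exponents.} Taking $u=e_j$ in \eqref{eq:dil} gives $(Te_j)^2=v_j$. Choose the signs so that $Te_j=\sqrt{v_j}$, and define
$$
m(z)=Tg_z=\sum_{j\text{ even}}\frac{a_j\sqrt{v_j}}{\lambda_j-z}.
$$
For $u=g_{-q}$ we have $Au=\one-qu$, and the left side of \eqref{eq:dil} equals $-d\sprod\one u$. Hence
\begin{equation}\label{eq:square}
m(-q)^2=d\sprod\one{g_{-q}}+\av\omega_{g_{-q}}.
\end{equation}

Let $k$ be odd. Then $Ve_k$ is in the domain of $A$, and $\cD(A-\lambda_k)Ve_k=(A-\lambda_k)e_k=0$ in $B$. So $(A-\lambda_k)Ve_k=b_k\one$ for a constant $b_k$, which is nonzero by Lemma \ref{lem:bracket}. Thus $Ve_k=b_kg_{\lambda_k}$, and consequently
\begin{equation}\label{eq:cauchy}
\sprod{e_j}{Ve_k}=\frac{a_jb_k}{\lambda_j-\lambda_k}\quad(j\text{ even}),\qquad m(\lambda_k)=-\frac{\sqrt c\,e_k(1)}{b_k}=0 .
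\end{equation}
Next apply \eqref{eq:transl} to $u=(A-\lambda_k)^{-1}g_{\lambda_k}$ and $v=e_k$. Since $Tu=m'(\lambda_k)$, we get
$$
-m'(\lambda_k)\sqrt{v_k}=\sprod{g_{\lambda_k}}{\cD e_k}=-\sprod{\cD g_{\lambda_k}}{e_k}=-1/b_k .
$$
Together with \eqref{eq:cauchy} this proves \eqref{eq:matrix}.

As $V$ has dense range, \eqref{eq:cauchy} shows that $a_j\ne0$ for even $j$. Then $a_j>0$ by Lemma \ref{lem:conc}(a). Hence $m$ maps the upper half-plane into itself, is positive on $(-\infty,\lambda_0)$, and has exactly one zero between consecutive poles. By \eqref{eq:cauchy} these zeros are the $\lambda_k$ with $k$ odd. A real meromorphic function that maps the upper half-plane into itself is a constant multiple of the product formed from its interlacing zeros and poles \cite[Chapter VII, Theorem 1]{Lev}. Therefore $m=m(0)\Pi$.

\emph{Step 2: general exponents.} Apply Step 1 to $\psi^{[n]}$. By Lemma \ref{lem:approx} we can pass to a subsequence and choose the signs of the $e_j$ so that $e_j^{[n]}\to e_j$ for all $j$. The eigenfunction expansion gives $g^{[n]}_{-q}\to g_{-q}$. Since $\av\psi_{g_{-q}}=\sprod\one{g_{-q}}-q\|g_{-q}\|^2$, and likewise for each $n$, Lemma \ref{lem:approx} shows that the right side of \eqref{eq:square} converges to the corresponding positive quantity for $\psi$. By \eqref{eq:tail}, $\Pi^{[n]}\to\Pi$ locally uniformly away from the poles. Hence $m^{[n]}$ converges to a positive multiple $m$ of $\Pi$, and \eqref{eq:matrix} and \eqref{eq:square} pass to the limit.

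As $q\to\infty$ we have $q\sprod\one{g_{-q}}\to1/d$ and $q\av\omega_{g_{-q}}\le2\sum_ja_j^2q\lambda_j(\lambda_j+q)^{-2}\to0$. So $q\,m(-q)^2\to1$.

Finally, let $A_R$ be the operator in $B$ with exponent $\psi(\xi/R)$. By scaling,
$$
\int_0^\infty e^{-qt}Q_{B_R}(t)\,\ud t=|\partial B|R^d\sprod\one{(A_R+q)^{-1}\one}.
$$
By \eqref{eq:der}, $\psi(\xi/R)=\psi(\xi)-(R-1)\omega(\xi)+O((R-1)^2\psi(\xi))$. The derivative at $R=1$ is therefore $|\partial B|$ times the right side of \eqref{eq:square}. This proves (a).
\end{proof}

\section{Perturbation results}\label{sec:pert}
In this section $\psi_0,\psi_1\in\cC$ are two exponents with \emph{the same sequence} $(\lambda_j)$. We join them by the segment
$$
\psi_t=\psi_0+t\delta\in\cC,\qquad\delta=\psi_1-\psi_0,\quad0\le t\le1,
$$
and mark objects belonging to $\psi_t$ by a superscript $t$. Put
$$
\theta_j=\log\frac{v_j^1}{v_j^0},\qquad g^i_{q,\varepsilon}(\xi)=\frac{q^2}{q+\psi_i(\xi)+\varepsilon\xi^2},\qquad i=0,1,\quad q>0,\quad\varepsilon\ge0 .
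$$
Complete Bernstein functions are closed under composition \cite[Chapter 7]{SSV}, so $q-g^i_{q,\varepsilon}$ is a bounded function of the form \eqref{eq:class}. This means that
\begin{equation}\label{eq:stieltjes}
g^i_{q,\varepsilon}(\xi)=\int_{(0,\infty)}\frac{r^2}{r^2+\xi^2}\,\mu^i_{q,\varepsilon}(\ud r)
\end{equation}
for a positive measure $\mu^i_{q,\varepsilon}$ of total mass $q$. Our goal here is the following theorem.

\begin{theorem}\label{thm:pert}
The sequence $(\theta_j)$ is bounded, and
$$
\lim_{q\to\infty}\lim_{\varepsilon\to0}\sum_{j=0}^\infty\theta_j\Big(\av{g^0_{q,\varepsilon}}^0_j-\av{g^1_{q,\varepsilon}}_j^1\Big)=0 .
$$
\end{theorem}

From now on constants may depend on $d$, $\psi_0$ and $\psi_1$, but not on $t,j,k,q,\varepsilon$. We fix $\sigma=2/5$. The variational principle gives $\lambda_0^t\ge\lambda_0>0$, so there is $\xi_0\in(0,1)$ with $\kappa_0^t\ge2\xi_0$ for all $t$. We shall use the Landau--Kolmogorov inequality in the following form. If $|f|\le\epsilon M$ and $\xi^N|f^{(N)}|\le M$ on $[\xi,2\xi]$, where $\epsilon\lesssim1$ and $N$ is fixed, then
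\begin{equation}\label{eq:LK}
\xi^n|f^{(n)}(\xi)|\lesssim\epsilon^{1-n/N}M,\qquad0<n<N .
\end{equation}
The proof of Theorem \ref{thm:pert} requires three lemmas.

\begin{lemma}\label{lem:close}
On $[\xi_0,\infty)$ we have $\psi_t\approx\psi_0$, $\psi_t'\approx\psi_0'$ and
$$
\xi^{n-1}|\delta^{(n)}|\lesssim\psi_0'\,\psi_0^{-\sigma},\qquad n=1,2,3 .
$$
\end{lemma}
\begin{proof}
Let $L=\sup_j(z_{j+2}-z_j)$. For $\xi\in[z_j,z_{j+1}]$, Lemma \ref{lem:bracket} gives $\psi_0(\xi)\le\lambda_{j+1}\le\psi_1(\xi+L)$. The same holds with $\psi_0$ and $\psi_1$ interchanged. In particular,
$$
\psi_1(\xi+2L)-\psi_1(\xi+L)\le\psi_0(\xi+3L)-\psi_0(\xi),
$$
and symmetrically. This proves the two comparisons, and also $|\delta|\lesssim\psi_0'$. By \eqref{eq:der} we may apply \eqref{eq:LK} with $M\approx\xi\psi_0'(\xi)$, $\epsilon\approx1/\xi$ and $N=15$. The result is $\xi^{n-1}|\delta^{(n)}|\lesssim\xi^{-4/5}\psi_0'$, which suffices because $\psi_0\lesssim\xi^2$.
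\end{proof}

Put $\gamma_j=\psi_0'(j+1)$. By Lemmas \ref{lem:bracket} and \ref{lem:close}, $\kappa_j^t\approx j+1$ and $\lambda_j^t\approx\lambda_j$, and the interval $I_j^t=[\psi_t(z_j),\psi_t(z_{j+1})]$ has length comparable to $\gamma_j$. Moreover,
\begin{equation}\label{eq:sizes}
1\lesssim\lambda_j\lesssim(j+1)^2,\qquad (j+1)^{-3}\lesssim\gamma_j\lesssim\frac{\lambda_j}{j+1}.
\end{equation}
Lemma \ref{lem:conc}(b), the trivial bound $\av{w_0^t}^t_0\le2\lambda_0^t$ and \eqref{eq:rho} give, for all $j\ge0$,
\begin{equation}\label{eq:conc}
\av{w^t_j}_j^t\lesssim\gamma_j,\qquad\av{\rho(\cdot,\kappa_j^t)^2}_j^t\lesssim\frac1{j+1}.
\end{equation}

For $s\in\{0,\sigma\}$ we write $g\in\cG_s$ if $|g|\lesssim1$ on $[0,\xi_0]$, and $g$ is $C^2$ on $[\xi_0,\infty)$ with
$$
|g'|+\xi|g''|\lesssim\psi_0'\,\psi_0^{-s}.
$$
By Lemma \ref{lem:close}, $\delta$ and $\xi\delta'$ belong to $\cG_\sigma$. By \eqref{eq:der}, $\omega^t$ and $q\psi_0/(q+\psi_0)$ belong to $\cG_0$, uniformly in $t$ and $q$.

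\begin{lemma}\label{lem:entries}
If $g\in\cG_s$ and $j\ge k$, then
$$
\big|\av g_{jk}^t-g(\kappa_j^t)1_{\{j=k\}}\big|\lesssim\lambda_j^{-s}\sqrt{\gamma_j\gamma_k}.
$$
\end{lemma}
\begin{proof}
We omit $t$ from the notation. On $[\xi_0,\infty)$ write $g=F\circ\psi$. With $u=\psi(\xi)$, the hypothesis and \eqref{eq:der} give
$$
|F'(u)|\lesssim u^{-s},\qquad|F''(u)|\lesssim u^{-s}/\omega(\xi).
$$
Let $l$ be the affine function interpolating $F$ at $\lambda_j$ and $\lambda_k$, or the tangent at $\lambda_j$ if $j=k$. Then $\av{l\circ\psi}_{jk}=g(\kappa_j)1_{\{j=k\}}$. By the Cauchy--Schwarz inequality and \eqref{eq:conc}, it is enough to prove
\begin{equation}\label{eq:pointwise}
|g-l\circ\psi|\lesssim\lambda_j^{-s}\sqrt{w_jw_k}\quad\text{on }[0,\infty).
\end{equation}

Let $\xi\ge\xi_0$ and $E_j=|u-\lambda_j|+\omega(\xi)$. If $\rho(\xi,\kappa_j)\le1/2$, then $\xi\approx\kappa_j$ and $|u-\lambda_j|\lesssim\omega(\xi)\rho(\xi,\kappa_j)$. So in every case $w_j(\xi)\gtrsim(u-\lambda_j)^2/E_j$, and likewise for $k$. In terms of divided differences, $F(u)-l(u)=(u-\lambda_j)(u-\lambda_k)F[u,\lambda_j,\lambda_k]$. Thus we need
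\begin{equation}\label{eq:divided}
|F[u,\lambda_j,\lambda_k]|\lesssim\lambda_j^{-s}(E_jE_k)^{-1/2}.
\end{equation}
Let $p_1\le p_2\le p_3$ be the three points $u,\lambda_j,\lambda_k$, and let $E=p_3-p_1+\omega(\xi)\ge\max\{E_j,E_k\}$. We claim that
$$
|F[p_1,p_2,p_3]|\lesssim p_2^{-s}/E .
$$
If $p_3-p_1>\omega(\xi)/4$, this follows from $|F[p,p']|\lesssim\max\{p,p'\}^{-s}$. Otherwise \eqref{eq:rho} gives $\kappa_j\approx\xi\approx\kappa_k$, and the claim follows from the bound on $F''$.

The claim implies \eqref{eq:divided} at once if $p_2\ge\lambda_j/2$. If $p_2<\lambda_j/2$, then $u,\lambda_k\le p_2$, so $E_k\le3p_2$ and $E\ge\lambda_j/2$. Hence $(E_jE_k)^{1/2}/E\lesssim(p_2/\lambda_j)^{1/2}\le(p_2/\lambda_j)^s$, and \eqref{eq:divided} follows again.

For $\xi<\xi_0$, the left side of \eqref{eq:pointwise} differs from its value at $\xi_0$ by $O(1)$. Also $w_j(\xi)\ge w_j(\xi_0)\gtrsim\lambda_j$, and likewise for $k$. Since $\lambda_j^{1/2-s}\lambda_k^{1/2}\gtrsim1$, \eqref{eq:pointwise} holds there too.
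\end{proof}

\begin{lemma}\label{lem:deriv}
If $g\in\cG_0$ does not depend on $t$, then
$$
\Big|\frac{\ud}{\ud t}\av g_j^t\Big|\lesssim\gamma_j\lambda_j^{-\sigma}\log(j+2).
$$
\end{lemma}
\begin{proof}
The forms $\av{\psi_t}$ are affine in $t$ and have a common domain with equivalent norms. Their eigenvalues are simple. By analytic perturbation theory \cite[Chapter VII, \S4]{Kato}, $\lambda_j^t$ is smooth in $t$, and $e_j^t$ can be chosen smooth in the form norm, with
\begin{equation}\label{eq:HF}
\frac{\ud\lambda_j^t}{\ud t}=\av\delta_j^t,\qquad\frac{\ud e_j^t}{\ud t}=\sum_{k\ne j}\frac{\av\delta_{jk}^t}{\lambda_j^t-\lambda_k^t}\,e_k^t .
\end{equation}
Only $k\equiv j\pmod2$ contribute. Lemma \ref{lem:entries} gives
$$
\Big|\frac{\ud}{\ud t}\av g_j^t\Big|=2\Big|\sum_{k\ne j}\frac{\av g_{jk}^t\av\delta_{jk}^t}{\lambda_j^t-\lambda_k^t}\Big|
\lesssim\gamma_j\sum_{|k-j|\ge2}\frac{\gamma_k\max\{\lambda_j,\lambda_k\}^{-\sigma}}{|\lambda_j^t-\lambda_k^t|}.
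$$
For $|k-j|\ge2$, Lemma \ref{lem:bracket} shows that $|\lambda_j^t-\lambda_k^t|\gtrsim\gamma_j+\gamma_k$. Comparing the $k$th term with an integral over $I_k^t$, we bound the last sum by a constant times
$$
\int_0^\infty\frac{\max\{u,\lambda^t_j\}^{-\sigma}}{|u-\lambda_j^t|+\gamma_j}\,\ud u\lesssim\lambda_j^{-\sigma}\log(2+\lambda_j/\gamma_j).
$$
It remains to use \eqref{eq:sizes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
\emph{Step 1: a better bound on $\delta$.} Since $\lambda_j^0=\lambda_j^1$, \eqref{eq:HF} and Lemma \ref{lem:entries} give $\int_0^1\delta(\kappa_j^t)\ud t=O(\gamma_j\lambda_j^{-\sigma})$. For $j\ge1$ the oscillation of $\delta$ on $[z_j,z_{j+1}]$ obeys the same bound, by Lemma \ref{lem:close}. Thus $|\delta|\lesssim\psi_0'\psi_0^{-\sigma}$ on $[\xi_0,\infty)$. Now apply \eqref{eq:LK} with $M\approx\xi\psi_0'(\xi)$, $\epsilon\approx\xi^{-1}\psi_0(\xi)^{-\sigma}\gtrsim\xi^{-2}$ and $N=20$. This gives
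\begin{equation}\label{eq:delta}
|\xi\delta'|\lesssim\xi^{1/10}\psi_0'\psi_0^{-\sigma}\quad\text{on }[\xi_0,\infty).
\end{equation}
The bound on $\delta$ also implies $|\delta|\lesssim(1+\psi_1)^{1-\sigma}/(1+\xi)$ on $[0,\infty)$. We use Jensen's inequality on $\{\xi\ge\kappa_j^1/2\}$ and the second bound in \eqref{eq:conc} on $\{\xi<\kappa_j^1/2\}$ to obtain
\begin{equation}\label{eq:avdelta}
\av{|\delta|}_j^1\lesssim\frac{\lambda_j^{1-\sigma}}{j+1}.
\end{equation}

\emph{Step 2: a bound on $\theta_j$.} The derivative of $v_j^t=\av{\omega^t}_j^t$ is the sum of $\av{\xi\delta'}_j^t$ and a term estimated by Lemma \ref{lem:deriv}. By Lemma \ref{lem:entries} and \eqref{eq:delta}, it is $O((j+1)^{1/10}\gamma_j\lambda_j^{-\sigma})$. Lemma \ref{lem:entries} also gives $v_j^t=\omega^t(\kappa_j^t)+O(\gamma_j)$. Hence $v_j^t\approx(j+1)\gamma_j$ for large $j$, and then for all $j$ by positivity and continuity in $t$. Therefore
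\begin{equation}\label{eq:theta}
|\theta_j|\lesssim(j+1)^{-9/10}\lambda_j^{-\sigma}.
\end{equation}
In particular $(\theta_j)$ is bounded. Since $\lambda_j^{1-2\sigma}\lesssim(j+1)^{2/5}$, \eqref{eq:theta} implies
\begin{equation}\label{eq:sums}
\sum_j|\theta_j|\frac{\lambda_j^{1-\sigma}\log(j+2)}{j+1}<\infty,\qquad\sum_j\frac{|\theta_j|}{\sqrt{j+1}}<\infty .
\end{equation}

\emph{Step 3: the limits.} Write
$$
\Gamma_j(q,\varepsilon):=\av{g^0_{q,\varepsilon}}^0_j-\av{g^1_{q,\varepsilon}}_j^1
=\Big(\av{g^0_{q,\varepsilon}}^0_j-\av{g^0_{q,\varepsilon}}_j^1\Big)+\av{g^0_{q,\varepsilon}-g^1_{q,\varepsilon}}_j^1 .
$$
As $|g^0_{q,\varepsilon}-g^1_{q,\varepsilon}|\le|\delta|$, the last term is controlled by \eqref{eq:avdelta}. From \eqref{eq:stieltjes} we get $|g^0_{q,\varepsilon}(\xi)-g^0_{q,\varepsilon}(\kappa)|\le q\rho(\xi,\kappa)$. By \eqref{eq:conc} and $|\kappa_j^0-\kappa_j^1|\lesssim1$, the first term is therefore $O(q/\sqrt{j+1})$. For fixed $q$, \eqref{eq:sums} and dominated convergence give
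$$
\lim_{\varepsilon\to0}\sum_j\theta_j\Gamma_j(q,\varepsilon)=\sum_j\theta_j\Gamma_j(q,0).
$$
For $\varepsilon=0$ we estimate the first term instead by Lemma \ref{lem:deriv}, applied to $q-g^0_{q,0}=q\psi_0/(q+\psi_0)$. With \eqref{eq:sizes} this yields $|\Gamma_j(q,0)|\lesssim\lambda_j^{1-\sigma}\log(j+2)/(j+1)$, uniformly in $q$. By monotone convergence,
$$
\Gamma_j(q,0)=\Big\langle\frac{q\psi_1}{q+\psi_1}\Big\rangle_j^1-\Big\langle\frac{q\psi_0}{q+\psi_0}\Big\rangle_j^0\longrightarrow\lambda_j^1-\lambda_j^0=0\qquad(q\to\infty).
$$
The theorem follows from \eqref{eq:sums} and dominated convergence.
\end{proof}

\section{Uniqueness}\label{sec:unique}
We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\mathbf X$ and $\mathbf Y$ be L\'evy processes in $\R^d$ with exponents in $\cC$.

\textup{(a)} If $d=1$ and the two processes have the same Dirichlet spectrum in one bounded interval, then they have the same law.

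\textup{(b)} If $d\ge2$ and, for one ball and one $\ell\ge0$, the two processes have the same set $\Sigma_\ell\cup\Sigma_{\ell+1}$, then they have the same law.
\end{theorem}

The proof uses determinantal measures with a nonsymmetric kernel. For a finite index set their construction is standard, see \cite{Bor,GBDK}. Extend $V$ by zero on $\cH_0^B$, and for $r>0$ define a Hilbert--Schmidt operator on $\cH^B$ by
$$
M_r=r\big(V-V^*+\zeta(r)^{-1}\sprod\cdot\one\one\big).
$$
It does not depend on the process. Its symmetric part is nonnegative, so $1+M_r$ is invertible.

\begin{lemma}\label{lem:dpp}
There is $Z(r)\in[1,\infty)$, depending only on $r$ and $d$, such that for every $\psi\in\cC$,
$$
P_r(S)=Z(r)^{-1}\det\big(\sprod{e_j}{M_re_k}\big)_{j,k\in S}
$$
defines a probability measure on the finite subsets $S$ of $\{0,1,2,\dots\}$. Moreover,
\begin{equation}\label{eq:marginal}
p_j(r):=P_r(j\in S)=\Big\langle\frac{r^2}{r^2+\xi^2}\Big\rangle_j,\qquad\sum_jp_j(r)\lesssim1+r .
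\end{equation}
\end{lemma}
\begin{proof}
A real matrix with nonnegative symmetric part has nonnegative determinant, so all the minors are nonnegative. The empty minor is $1$. Let $M_{r,N}$ be the compression of $M_r$ to the span of $e_0,\dots,e_N$. The sum of the minors over $S\subset\{0,\dots,N\}$ is
$$
\det(1+M_{r,N})=\exp\Big(\frac r{\zeta(r)}\sum_{j\le N}a_j^2\Big)\det{}_2(1+M_{r,N}).
$$
Here $\det_2$ is the regularized determinant, which is continuous in the Hilbert--Schmidt norm \cite[Chapter 9]{Sim}. Hence the sum converges to $Z(r):=e^{r/(d\zeta(r))}\det_2(1+M_r)$.

By Cramer's rule, the sets not containing $j$ contribute $\det(1+M_{r,N})\sprod{(1+M_{r,N})^{-1}e_j}{e_j}$. Letting $N\to\infty$, we obtain
\begin{equation}\label{eq:cramer}
1-p_j(r)=\sprod{(1+M_r)^{-1}e_j}{e_j}.
\end{equation}

To compute this, let $w=(f,F)\in\cH_0^B\oplus\cH_1^B$. We have $-V^*f(s)=s^{1-d}\int_0^sf(x)x^{d-1}\ud x$. Hence $r^{-1}M_rw$ is the unique solution $(u,U)$ of class $H^1(B)$ of the problem
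$$
\cD(u,U)=w\ \text{ in }B,\qquad U(1)=\zeta(r)u(1).
$$
Let $y=(r+\cD)^{-1}w=(r-\cD)G_rw\in\cH$. On $B^c$ it solves $\cD y=-ry$, so it is a multiple of $(\chi_r^0,\zeta(r)\chi_r^1)$ there. In particular it satisfies the boundary condition above, and so $r\one y=M_r(w-r\one y)$. Equivalently, $(1+M_r)^{-1}w=w-r\one y$. Since $\cD G_r$ is skew-adjoint,
$$
\sprod{(1+M_r)^{-1}w}w=\|w\|^2-r^2\sprod{G_rw}w .
$$
With \eqref{eq:cramer} this gives the formula for $p_j(r)$. Finally, \eqref{eq:robin} implies $\sum_jp_j(r)\le\sum_jr^2/(r^2+z_j^2)\lesssim1+r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The class $\cC$ is invariant under dilations, so we may assume that the ball or interval is $B$. By Bochner's relation \cite[Chapter IV]{SW}, a radial multiplier acts on the profile $f$ of $f(|x|)P(x)$, with $P$ of degree $\ell$, as it acts on radial functions in $\R^{d+2\ell}$; see also \cite{DKK}. Hence $\Sigma_\ell\cup\Sigma_{\ell+1}$ in dimension $d$ equals $\Sigma_0\cup\Sigma_1$ in dimension $d+2\ell$. So it suffices to show that $\psi_0=\psi_1$ in the setting of Section \ref{sec:pert}. Let $c_i$ and $\mu_i$ represent $\psi_i$ in \eqref{eq:class}. If $\mu_0=\mu_1=0$, then $c_0=\lambda_0/z_1^2=c_1$. We therefore assume that one of these measures is nonzero.

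\emph{Step 1: relative entropies.} Choose the signs of $e_j^0$ and $e_j^1$ as in Theorem \ref{thm:shc}(b). By \eqref{eq:matrix}, the numbers $(v_j^iv_k^i)^{1/2}\sprod{e_j^i}{M_re_k^i}$ are the same for $i=0$ and $i=1$. Since $Z(r)$ is also the same,
\begin{equation}\label{eq:tilt}
P_r^0(S)=P_r^1(S)\exp\Big(\sum_{j\in S}\theta_j\Big).
\end{equation}
The relative entropy of $P_r^0$ with respect to $P_r^1$, and that of $P_r^1$ with respect to $P_r^0$, are thus
$$
D_0(r)=\sum_j\theta_jp_j^0(r)\ge0,\qquad D_1(r)=-\sum_j\theta_jp_j^1(r)\ge0 .
$$
The sequence $(\theta_j)$ is bounded and each $p_j^i$ is increasing. By \eqref{eq:marginal}, both series converge locally uniformly, and $D_0,D_1$ are continuous.

For $\varepsilon>0$ we have $\frac\pi2\int r\,\mu^i_{q,\varepsilon}(\ud r)=\int_0^\infty g^i_{q,\varepsilon}(\xi)\,\ud\xi<\infty$. So \eqref{eq:stieltjes}, \eqref{eq:marginal} and Fubini's theorem give
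\begin{equation}\label{eq:entropy}
\int D_0\,\ud\mu^0_{q,\varepsilon}+\int D_1\,\ud\mu^1_{q,\varepsilon}=\sum_j\theta_j\Big(\av{g^0_{q,\varepsilon}}^0_j-\av{g^1_{q,\varepsilon}}_j^1\Big).
\end{equation}

\emph{Step 2: all $\theta_j$ vanish.} By Theorem \ref{thm:pert} there are $q_n\to\infty$ and $\varepsilon_n\downarrow0$ along which \eqref{eq:entropy} tends to zero. For $\xi>0$,
$$
\int\frac{\xi^2(1+r^2)}{\xi^2+r^2}\,\frac{\mu^i_{q_n,\varepsilon_n}(\ud r)}{1+r^2}=q_n-g^i_{q_n,\varepsilon_n}(\xi)\longrightarrow\psi_i(\xi).
$$
The measures $(1+r^2)^{-1}\mu^i_{q_n,\varepsilon_n}(\ud r)$ are therefore bounded, and each of their weak limit points on $[0,\infty]$ represents $\psi_i$. The Stieltjes representation of a complete Bernstein function is unique \cite[Chapter 6]{SSV}, so $\mu^i_{q_n,\varepsilon_n}\to\mu_i$ vaguely on $(0,\infty)$. As $D_0$ and $D_1$ are continuous and nonnegative, we conclude that
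$$
\int D_0\,\ud\mu_0+\int D_1\,\ud\mu_1=0 .
$$
Hence one of the relative entropies vanishes for some $r>0$, and $P_r^0=P_r^1$ for this $r$. By \eqref{eq:tilt}, $\sum_{j\in S}\theta_j=0$ whenever $P_r^0(S)>0$. For even $j$ and odd $k$, the minors of $\{j\}$ and $\{j,k\}$ are $ra_j^2/\zeta(r)$ and $r^2\sprod{e_j}{Ve_k}^2$. Both are positive by \eqref{eq:matrix}. Thus $\theta_j=0$ for every $j$.

\emph{Step 3: the processes coincide.} Let $O$ be the orthogonal operator on $\cH^B$ with $Oe_j^0=e_j^1$. Since $v_j^0=v_j^1$, \eqref{eq:matrix} shows that $O\one=\one$ and that $O$ commutes with $V$ and $V^*$. So $O$ fixes every vector $(V-V^*)^n\one$. The profile of this vector is a polynomial of degree exactly $n$ with the parity of $n$, and the vector lies in $\cH_0^B$ or $\cH_1^B$ according to this parity. These vectors span a dense subspace of $\cH^B$. Hence $O$ is the identity and $A^0=A^1$.

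Consequently $\av\delta_{u,v}=0$ for all radial $u,v\in C_c^\infty(B)$. The L\'evy density corresponding to $\psi_i$ is
$$
\nu_i(x)=\int_0^\infty(4\pi s)^{-d/2}e^{-|x|^2/4s}\int r^2e^{-r^2s}\mu_i(\ud r)\,\ud s,
$$
which is a real analytic function of $|x|>0$. For $u$ and $v$ with disjoint supports we get $\iint u(x)(\nu_1-\nu_0)(x-y)v(y)\,\ud x\,\ud y=0$. Letting $u$ tend to the point mass at the origin shows that $\nu_0=\nu_1$ on $B\setminus\{0\}$, and hence everywhere. Then $\delta(\xi)=(c_1-c_0)\xi^2$, and $\av\delta_u=0$ forces $c_0=c_1$.
\end{proof}

The function $q\mapsto m(-q)^2$ determines the zeros and poles of $m$. Theorems \ref{thm:shc} and \ref{thm:main} therefore have the following consequence for the spectral heat content.

\begin{corollary}\label{cor:shc}
In every dimension, $\psi\in\cC$ is determined by the function
$$
q\longmapsto\frac{\partial}{\partial R}\Big|_{R=1}\int_0^\infty e^{-qt}Q_{B_R}(t)\,\ud t,\qquad q>0 .
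$$
\end{corollary}

\begin{remark}
For $d\ge2$, Theorem \ref{thm:main} uses only a small part of the spectrum, but one has to know which eigenvalues belong to that part. We do not know whether the spectrum of a ball, listed with multiplicities but without angular momenta, is sufficient.
\end{remark}

\section{Examples}\label{sec:examples}
We close with some special cases, and with an example that marks the limits of the result.

\medskip
\noindent 1. \textbf{Stable processes and their relatives.}

For $0<\alpha<2$ and $a>0$, the class $\cC$ contains the stable exponent $\xi^\alpha$, the relativistic stable exponent $(\xi^2+a^2)^{\alpha/2}-a^\alpha$ and the geometric stable exponent $\log(1+\xi^\alpha)$. It also contains $\xi^2$ and all finite sums of these functions. By Theorem \ref{thm:main}, no other exponent in $\cC$ has the same Dirichlet spectrum in an interval as one of these. This covers all modifications of $\mu$ by a finite signed measure that keep it positive. For stable processes with $\alpha\ge1$, such modifications do not change the leading term of $|\Omega|-Q_\Omega(t)$, by \cite[Section 5]{GPS}.

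\medskip
\noindent 2. \textbf{The range of a process in $\R$.}

Let $d=1$ and $\mathcal R_t=\sup_{s\le t}X_s-\inf_{s\le t}X_s$. Then $Q_{B_R}(t)=\EE(2R-\mathcal R_t)_+$. Taking the left derivative at $R=1$ in Theorem \ref{thm:shc}(a) gives
$$
\int_0^\infty e^{-qt}\,\PP(\mathcal R_t<2)\,\ud t=m(-q)^2 .
$$
Thus the Dirichlet spectrum of $(-1,1)$ and the law of the time at which the range reaches $2$ determine each other, and either one determines $\psi\in\cC$. For $\psi(\xi)=\xi^2$ we have $m(-q)=q^{-1/2}\tanh\sqrt q$, and we recover a classical formula for the range of Brownian motion, see \cite{Imh}.

\medskip
\noindent 3. \textbf{Modified large jumps.}

Some structural assumption such as \eqref{eq:class} is necessary. Take an isotropic stable L\'evy measure, and replace its restriction to $\{|x|>2\}$ by any other isotropic measure on this set with the same mass. Every jump longer than $2$ leaves $B$, so the process killed on leaving $B$ does not change. Hence neither the Dirichlet spectrum nor the spectral heat content of $B$ determines a process among all isotropic L\'evy processes.

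\end{document}
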